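\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\R}{\operatorname{R}}
\newcommand{\Perp}{{}^\perp\!}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\mat}[1]{\begin{pmatrix}#1\end{pmatrix}}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\begin{document}

\title[A Short Proof of Fei's Blow-up Theorem]{Projections from Quivers:\\ A Short Proof of Fei's Blow-up Theorem}
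\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 16G20; Secondary 14D20, 14E05, 14L24}
\keywords{Quiver, Moduli Space, Orthogonal Projection, Blow-up, Elementary Modification}

\begin{abstract}
Fei proved that the orthogonal projection through an exceptional representation induces a blow-up of quiver moduli spaces when only one wall is involved. We give a direct proof, which needs neither Thaddeus' theorem on the variation of GIT quotients nor \'etale slices. Near the center, the universal representation is a $2\times2$ block matrix. On the blow-up, we move the equation of the exceptional divisor from one off-diagonal block to the other, and the new family defines the required isomorphism. The same rescaling compares the ample divisors of the two moduli spaces.
\end{abstract}

\maketitle

\section{Introduction}

An exceptional representation $E$ of a quiver $Q$ determines a smaller quiver $Q_E$ and a projection functor from representations of $Q$ to representations of $Q_E$ \cite{GL,S1}. The central theorem of Fei's paper \cite{F} says that the induced map of moduli spaces is a blow-up, provided that a single wall is involved. We derive this theorem from the identity
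\begin{equation}\label{eq:key}
\mat{t&0\\0&1}\mat{E&x\\ ty&l}=\mat{E&tx\\ y&l}\mat{t&0\\0&1}.
\end{equation}
It relates two families of representations, which are isomorphic where $t\neq0$. At $t=0$, the first has $E$ as a subrepresentation and the second has $E$ as a quotient. The first will be the universal family for $Q_E$, pulled back to the blow-up. The second will map the blow-up isomorphically onto the moduli space for $Q$.

Here is the setting, which is that of \cite[Section 6]{F}. The field $k$ is algebraically closed of characteristic $0$, and $Q$ is a finite quiver without oriented cycles, with Euler form $\ip{-,-}$. We fix dimension vectors $\alpha,\beta$ such that some $\alpha$-dimensional representation is stable for $\sigma=\ip{\beta,-}$. We also fix a representation $E$ of dimension $\epsilon$ with $\Hom(E,E)=k$ and $\Ext(E,E)=0$, such that the category
$$\Perp E=\{M\mid \Hom(M,E)=\Ext(M,E)=0\}$$
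has an object of dimension $\alpha$. The projection $\R_E:\Mod(Q)\to\Perp E$ is the right adjoint of the inclusion. Under the equivalence $\Perp E\simeq\Mod(Q_E)$, the vector $\alpha$ becomes a dimension vector $\alpha_\epsilon$, and $\sigma$ restricts to a weight $\sigma_E$. The functor $\R_E$ induces a birational map (Proposition \ref{P:bir})
$$\varphi_E:\ X:=\Mod_\alpha^{\sigma}(Q)\dashrightarrow Y:=\Mod_{\alpha_\epsilon}^{\sigma_E}(Q_E).$$
Put
$$m=\ip{\beta,\epsilon},\qquad c=-\ip{\epsilon,\alpha-\epsilon},\qquad \eta=-\ip{-,\epsilon},\qquad \sigma_0=\sigma+m\eta,$$
so that $\sigma_0(\alpha)=\sigma_0(\epsilon)=0$. A real weight $\theta$ with $\theta(\alpha)=0$ is \emph{on a wall} if some $\alpha$-dimensional representation is $\theta$-semi-stable without being $\theta$-stable.

\begin{theorem}[{Fei \cite[Theorems 1.2 and 7.3]{F}}]\label{T:main}
Suppose that
\begin{enumerate}
\item[(a)] $\alpha$ is indivisible, $2\epsilon\nleqslant\alpha$ and $\alpha\nleqslant\epsilon$;
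\item[(b)] $\sigma_0=\ip{\dim B,-}$ for some $B\in\Perp E$;
\item[(c)] $m>0$, and in some neighborhood of the segment $[\sigma_0,\sigma]$, every weight $\theta$ on a wall satisfies $\theta(\epsilon)=0$.
\end{enumerate}
Then $\varphi_E$ is a morphism, given at every point by $M\mapsto\R_E(M)$, and it is the blow-up of $Y$ along the reduced subvariety
$$Z=\{N\in Y\mid\Hom(E,N)\neq0\}.$$
If $Z$ is non-empty, then it is smooth and irreducible of codimension $c$. The points of $Z$ are the $\R_E(M)$, where $M\in\Rep_\alpha(Q)$ is $\sigma_0$-semi-stable and has a subrepresentation of dimension $\epsilon$. The exceptional divisor $D=\varphi_E^{-1}(Z)$ consists of the $M\in X$ that have a quotient of dimension $\epsilon$.
\end{theorem}

The hypotheses of \cite[Theorem 7.3]{F} imply ours. Our weights $\sigma_0$ and $\sigma_E$ are written there as $\sigma_{\tilde\beta_\epsilon^\vee}$ and $\sigma_{\beta_\epsilon^\vee}$. Fei assumes that $\alpha$ and $\alpha-\epsilon$ are indivisible and that $2\epsilon\nless\alpha$ and $2(\alpha-\epsilon)\nless\alpha$, which gives (a). His $E^\vee$-regularity of $\beta$ says that (b) holds when $B$ is the dual projection of a general $\beta$-dimensional representation. Finally, his $\beta$ is taken on the side $m>0$, and the only wall meeting the segment lies in the hyperplane $\theta(\epsilon)=0$. Since the walls are closed and finite in number, this gives (c). The number $c$ is called the dimension of the center in the statement in \cite{F}, but the codimension is meant, as the end of \cite[Section 8]{F} shows.

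Let $D_X$ and $D_Y$ be the ample classes defined by $\sigma$ and $\sigma_E$. Taking determinants of the rescaling in \eqref{eq:key} gives the blow-up case of \cite[Theorem 1.3]{F}, with no further assumption.

\begin{theorem}\label{T:div}
Under the hypotheses of Theorem \ref{T:main}, $D_X=\varphi_E^*D_Y-mD$.
\end{theorem}

The proof in \cite{F} identifies $Y$ with a second GIT quotient of $\Rep_\alpha(Q)$, using the Derksen--Weyman theorem on semi-invariants and Schofield's homogeneous fibre space. It studies the unstable loci through general ranks of homomorphisms, and then obtains the blow-up from Thaddeus' theorem \cite[Theorem 4.8]{T2}, which rests on Luna's slice theorem. Two other tools are commonly used for such statements. One is the method of local quivers \cite{AL}, surveyed in \cite[Section 3]{BR}, which also rests on the slice theorem. The other is Moishezon's criterion for a contraction to be a blow-up, used for example in \cite[Section 4]{GLS}. We need none of these. We quote only the basic properties of King's moduli spaces and of $\Perp E$, and Zariski's Main Theorem.

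The plan of blowing up and then modifying a universal family is not new. Identity \eqref{eq:key} is an elementary modification written in a basis. Such modifications were used by Thaddeus for stable pairs \cite{T1}, and more recently by Xia \cite{X} and Vilches \cite[Section 4]{V} for Bridgeland stability. Nakajima and Yoshioka \cite{NY} describe closely related wall-crossings by Brill--Noether loci like $Z$, and Qin \cite{Q} treats some blow-ups of quiver moduli of dimension vector $(1,1,1)$. Our point is that the whole argument can take place on $Y$. All its points are stable as representations of $Q_E$, so the local model comes from solving one linear system on a Zariski open set.

Section \ref{S:basics} lists the facts that we quote. In Section \ref{S:perp}, we construct $\varphi_E$. Section \ref{S:shell} describes the points of $Y$ (Lemma \ref{L:points}). In Section \ref{S:blowup}, we find the block form (Lemma \ref{L:block}) and prove Theorem \ref{T:main}. Theorem \ref{T:div} is proved in Section \ref{S:div}.

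A few words on notation. Matrices act on column vectors, and a block matrix stands for one such matrix for each arrow or for each vertex. Dimension vectors are compared componentwise. We write $\theta(M)$ for $\theta(\dim M)$, and likewise in the Euler form. A \emph{family} over a variety is a representation of the quiver in vector bundles on it.

\section{Background on Quiver Moduli}\label{S:basics}

For representations $M$ and $N$, the spaces $\Hom(M,N)$ and $\Ext(M,N)$ are the kernel and the cokernel of the map
\begin{equation}\label{eq:d}
d:\bigoplus_{v}\Hom_k(M(v),N(v))\to\bigoplus_{a:v\to v'}\Hom_k(M(v),N(v')),\quad df=Nf-fM.
\end{equation}
We denote its source and target by $C^0(M,N)$ and $C^1(M,N)$. Higher extension groups vanish, and $\ip{M,N}=\hom(M,N)-\ext(M,N)$.

A representation $M$ is \emph{$\theta$-semi-stable} if $\theta(M)=0$ and $\theta(K)\leqslant0$ for all $K\subset M$. It is \emph{$\theta$-stable} if moreover $M\neq0$ and the inequality is strict for $K\neq0,M$. The $\theta$-semi-stable representations form an abelian subcategory closed under extensions, whose simple objects are the stable ones. The Jordan--H\"older factors in this category are called \emph{stable factors}.

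\begin{lemma}[{\cite[Sections 3--5]{K}; see also \cite{R}}]\label{L:King}
Let $\theta$ be an integral weight. Stability and semi-stability are open in families. The moduli space $\Mod_\alpha^\theta(Q)$, if non-empty, is an irreducible normal projective variety. Every family of $\theta$-semi-stable representations of dimension $\alpha$ defines a morphism to it, and two representations have the same image if and only if they have the same stable factors. The stable locus is a smooth geometric quotient. If $\alpha$ is indivisible, then this locus carries a universal family, and every family of stable representations is Zariski locally isomorphic to its pull-back.
\end{lemma}

\begin{lemma}[{\cite[Section 3]{GL}, \cite[Theorem 2.3]{S1}}]\label{L:perp}
The subcategory $\Perp E$ is closed under kernels, cokernels and extensions, and its inclusion has a right adjoint $\R_E$. It has a projective generator $P$ such that $\Hom(P,-)$ is an equivalence onto $\Mod(Q_E)$, for a quiver $Q_E$ without oriented cycles. The inverse is $P\otimes_{kQ_E}-$.
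\end{lemma}

We use Zariski's Main Theorem in the following form: an injective birational morphism from an irreducible projective variety to a normal variety is an isomorphism.

\section{The Orthogonal Category}\label{S:perp}

Hypotheses (a)--(c) are not needed in this section. The equivalence of Lemma \ref{L:perp} preserves the Euler forms, so it is injective on dimension vectors, and $\alpha_\epsilon$ is well defined. It also applies to families. Indeed, $P\otimes_{kQ_E}-$ is exact, so $P$ is projective over $kQ_E$ and this functor takes families to families. Conversely, if the fibres of $\mc M$ lie in $\Perp E$, then the bundle map \eqref{eq:d} for $(P,\mc M)$ is surjective, so its kernel $\Hom(P,\mc M)$ is a family with the expected fibres. The adjunction maps are isomorphisms because they are so on fibres. From now on we identify $\Mod(Q_E)$ with $\Perp E$, for families as well as for single representations.

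We record two consequences of the long exact sequences. First, if $K\subset N$ and $N\in\Perp E$, then
\begin{equation}\label{eq:sub}
\Ext(K,E)=0,\qquad\text{so}\qquad\eta(K)=-\hom(K,E)\leqslant0.
\end{equation}
Second, if $M$ is an extension of $L$ and $E$, in either order, then $\Hom(-,M)\cong\Hom(-,L)$ on $\Perp E$, so
\begin{equation}\label{eq:R}
\R_E(M)\cong\R_E(L).
\end{equation}

\begin{proposition}[{cf.\ \cite[Theorem 1.1]{F}}]\label{P:bir}
The $\sigma$-stable representations of dimension $\alpha$ in $\Perp E$ form dense open subsets $X^\circ\subset X$ and $Y^\circ\subset Y$, and $\R_E$ induces an isomorphism $\varphi_E:X^\circ\to Y^\circ$.
\end{proposition}

\begin{proof}
Such representations exist, since two non-empty open subsets of $\Rep_\alpha(Q)$ meet. They are $\sigma_E$-stable, and $\R_E$ fixes them. So they form invariant open sets of stable points in both $\Rep_\alpha(Q)$ and $\Rep_{\alpha_\epsilon}(Q_E)$. The tautological family on either set defines an invariant morphism to the other moduli space. These descend to mutually inverse morphisms between $X^\circ$ and $Y^\circ$.
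\end{proof}

\begin{example}
In \cite[Theorem 1.1]{F}, the isomorphism is asserted on the image of all $\sigma$-semi-stable objects of $\Perp E$. This set is $X^\circ$ when $\sigma$ is not on a wall. On a wall, the assertion can fail. Take the quiver with arrows $a_i:i\to3$ and $b_i:i\to4$ for $i=1,2$, and $e:3\to4$. Let $\alpha=(1,1,1,1)$, $\epsilon=(1,1,0,1)$ and $\sigma=(1,1,-1,-1)$. Then $\Perp E$ is defined by the invertibility of $e$. We have $X=\mb P^2$ with coordinates $[a_1b_2:a_2b_1:a_1a_2e]$, and $Y=\mb P^1\times\mb P^1$ with coordinates $([a_1e:b_1],[a_2e:b_2])$. The representations with $a_1=0$ and $a_2=b_1=e=1$ are $\sigma$-semi-stable and lie in $\Perp E$. They give a single point of $X$, but a curve in $Y$.
\end{example}

\section{Stability on the Wall}\label{S:shell}

We now assume (a)--(c). In the space of real weights vanishing on $\alpha$, choose a convex open neighborhood $\Omega$ of $[\sigma_0,\sigma]$ as in (c). Divide it into $\Omega^+,\Omega^0,\Omega^-$ according to the sign of $\theta(\epsilon)$, so that $\sigma\in\Omega^+$ and $\sigma_0\in\Omega^0$. For a fixed $M$ of dimension $\alpha$, stability is an open condition on $\theta$ and semi-stability is a closed one. The two agree on the connected set $\Omega^\pm$. Hence:
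\begin{equation}\label{eq:chamber}
\parbox{0.82\textwidth}{\emph{If $M$ is semi-stable for one weight in $\Omega^\pm$, then it is stable for all weights in $\Omega^\pm$ and semi-stable for all weights in $\Omega^0$.}}
\end{equation}

\begin{lemma}\label{L:points}
Let $N\in\Perp E$ be $\sigma_E$-semi-stable of dimension $\alpha$. Then $N$ is $\sigma_E$-stable and $\sigma_0$-semi-stable, and one of the following holds.
\begin{enumerate}
\item[(i)] $N\in Y^\circ$. In this case $N$ is $\sigma_0$-stable and $\Hom(E,N)=0$.
\item[(ii)] There is an exact sequence $0\to E\to N\to L\to0$, where $E$ and $L$ are $\sigma_0$-stable and not isomorphic. In this case the middle term of every non-split sequence $0\to L\to M\to E\to0$ is $\sigma$-stable.
\end{enumerate}
\end{lemma}

\begin{proof}
For $F\subset E$ we have $\Hom(B,F)=0$, so $\sigma_0(F)\leqslant0$ by (b). Thus $E$ is $\sigma_0$-semi-stable. Among the subrepresentations of $N$ maximizing $\sigma_0$, let $K$ be a minimal one. Then $\sigma_0$ is positive on all non-zero quotients of $K$, so $\Hom(K,E)=0$. By \eqref{eq:sub}, $K\in\Perp E$, and therefore $\sigma_0(K)=\sigma_E(K)\leqslant0$. So $N$ is $\sigma_0$-semi-stable. By \eqref{eq:sub} again, it is semi-stable for $\sigma_0+\delta\eta$, which lies in $\Omega^-$ for small $\delta>0$ and restricts to $\sigma_E$. By \eqref{eq:chamber}, $N$ is $\sigma_E$-stable, and it is semi-stable throughout $\Omega^0$.

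Suppose that $N\in Y^\circ$. Then $N$ is stable for $\sigma_0=\sigma+m\eta$ by \eqref{eq:sub}. A non-zero map $E\to N$ would be surjective, contrary to $\alpha\nleqslant\epsilon$. This proves (i). Since $Y^\circ$ is non-empty, it also shows that $\ip{\epsilon,\alpha}\leqslant0$.

Suppose that $N\notin Y^\circ$. Then $N$ is not $\sigma_0$-stable, for otherwise it would be stable for nearby weights in $\Omega^+$, and hence for $\sigma$. If $K\subset N$ and $\sigma_0(K)=0$, then the linear function $\theta\mapsto\theta(K)$ attains its maximum on $\Omega^0$ at the interior point $\sigma_0$. So it vanishes on $\Omega^0$, and $\dim K\in\mb R\epsilon+\mb R\alpha$. Each stable factor $F$ of $N$ therefore has dimension $r\epsilon+s\alpha$. Here $r=\ip{F,E}$ is an integer, and so is $s$ because $\alpha$ is indivisible.

If $r\leqslant0$, then $s\geqslant1$. If $r>0$, then there is a non-zero map $F\to E$, which is injective. This forces $s\leqslant0$, so $\ip{E,F}=r+s\ip{\epsilon,\alpha}>0$. We obtain a non-zero endomorphism $E\to F\subset E$, whence $F\cong E$ and $s=0$. The numbers $s$ add up to $1$, so exactly one stable factor $L$ differs from $E$. As $2\epsilon\nleqslant\alpha$, the factor $E$ occurs just once. It is the subobject because $\Hom(N,E)=0$.

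Finally, a non-split $M$ as in (ii) is $\sigma_0$-semi-stable, and $L$ is its only proper non-zero subrepresentation on which $\sigma_0$ vanishes. For $\theta\in\Omega^+$ we have $\theta(L)=-\theta(\epsilon)<0$. So $M$ is stable for the $\theta\in\Omega^+$ close to $\sigma_0$, and hence for $\sigma$.
\end{proof}

Thus $Z=Y\setminus Y^\circ$, and all points of $Y$ are stable. The vector $\alpha_\epsilon$ is indivisible because $\alpha$ is. So $Y$ is smooth and carries a universal family $\mc N$, which we regard as a family of representations of $Q$.

\section{The Blow-up}\label{S:blowup}

Fix $p\in Z$, and let $0\to E\xrightarrow{i}N\to L\to0$ be the sequence of Lemma \ref{L:points} for $N=\mc N_p$. Split it at each vertex, so that $N(v)=E(v)\oplus L(v)$ and $C^1(E,L)\subset C^1(E,N)$. Since $\Hom(E,L)=0$, we have $\Hom(E,N)=ki$ and $\ext(E,L)=c$. Choose $y_1,\dots,y_c\in C^1(E,L)$ representing a basis of $\Ext(E,L)$. They also represent a basis of $\Ext(E,N)$, because $\Ext(E,E)=0$.

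\begin{lemma}\label{L:block}
On a Zariski neighborhood $U$ of $p$, the family $\mc N$ has a trivialization in which
$$\mc N=\mat{E&x\\ \sum_jz_jy_j&l}.$$
Here $x$ and $l$ are matrices of regular functions with $l(p)=L$. The functions $z_1,\dots,z_c$ have independent differentials and generate the ideal of $Z\cap U$.
\end{lemma}

\begin{proof}
Trivialize the bundles $\mc N(v)$ near $p$, with fibres $N(v)$. Let $d_u$ be the map \eqref{eq:d} for $(E,\mc N_u)$, and write $C^0(E,N)=ki\oplus H$. The linear map
\begin{equation}\label{eq:system}
H\oplus k^c\to C^1(E,N),\qquad(h,z)\mapsto d_uh+\textstyle\sum_jz_jy_j,
\end{equation}
is bijective for $u=p$, and so for all $u$ in a neighborhood $U$. Let $(h(u),z(u))$ be the preimage of $d_ui$. It is regular in $u$ and vanishes at $p$. The map $f=i-h$ satisfies
$$\mc Nf=fE+\textstyle\sum_jz_jy_j.$$
After shrinking $U$, we have $\mc N(v)=f(E(v))\oplus L(v)$, and this decomposition gives the block form. Every element of $C^0(E,N)$ is uniquely of the form $\lambda f(u)+h'$ with $\lambda\in k$ and $h'\in H$. By the bijectivity of \eqref{eq:system}, it lies in $\ker d_u$ exactly when $h'=0$ and $\lambda z(u)=0$. So $Z\cap U$ is the zero set of $z$.

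It remains to see that $dz:T_pY\to k^c$ is surjective. Given $w\in k^c$, put
$$N_s=N+s\mat{0&0\\ \sum_jw_jy_j&0}.$$
For $s\in\mb A^1$ near $0$, this lies in $\Perp E$ and is $\sigma_E$-stable. By universality, $\mc N_{\gamma(s)}=g(s)N_sg(s)^{-1}$ for a curve $\gamma$ with $\gamma(0)=p$ and a base change $g(s)$, which we may scale so that $g(0)=1$. Differentiating at $s=0$ and composing with $i$, we get
$$\textstyle\sum_j(z_j\circ\gamma)'(0)\,y_j=\sum_jw_jy_j-d_p\big(g'(0)i\big).$$
Taking classes in $\Ext(E,N)$ gives $(z\circ\gamma)'(0)=w$. Thus, after shrinking $U$, the $dz_j$ are independent and the zero scheme of $z$ is smooth, hence reduced.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Lemma \ref{L:block}, $Z$ is empty or smooth of codimension $c$. Let $\pi:\tilde Y\to Y$ be the blow-up along $Z$. The isomorphism $Y^\circ\cong X^\circ$ defines a birational map $\psi:\tilde Y\dashrightarrow X$.

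\emph{The map $\psi$ is a morphism.} Let $p\in Z$ and $U$ be as above. The variety $\pi^{-1}(U)\subset U\times\mb P^{c-1}$ is covered by charts on which $z_j=tw_j$ for all $j$, one of the homogeneous coordinates $w_j$ equals $1$, and $t=0$ is the exceptional divisor. On such a chart, put $y=\sum_jw_jy_j$ and consider
$$\pi^*\mc N=\mat{E&x\\ ty&l},\qquad\mc M:=\mat{E&tx\\ y&l}.$$
By \eqref{eq:key}, these families are isomorphic where $t\neq0$. At a point $(p,[w])$, the fibre of $\mc M$ is the extension
$$0\to L\to M_w\to E\to0$$
with the non-zero class $\sum_jw_jy_j\in\Ext(E,L)$. It is $\sigma$-stable by Lemma \ref{L:points}. So near this point $\mc M$ defines a morphism to $X$ which extends $\psi$.

\emph{The map $\psi$ is an isomorphism.} By \eqref{eq:R}, $\R_E(M_w)\cong\R_E(L)\cong\R_E(N)=N$. Hence $\R_E\circ\psi=\pi$ at every point, and it suffices to check injectivity on a fibre $\pi^{-1}(p)$ with $p\in Z$. An isomorphism $M_w\to M_{w'}$ preserves $L$, since $\Hom(L,E)=0$, and it acts on $L$ and on $E$ by scalars. So $[w]=[w']$. By Zariski's Main Theorem, $\psi$ is an isomorphism. Therefore $\varphi_E=\pi\psi^{-1}$ is the blow-up along $Z$, and it is given by $\R_E$ everywhere.

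\emph{The exceptional divisor.} The points of $D$ are the $M_w$, which have $E$ as a quotient. The other points of $X$ are $\sigma_0$-stable, so they have no quotient of dimension $\epsilon$. This is the stated description of $D$. It shows that $D$ is the image of the $\sigma$-stable locus in the vector space of representations $\sm{*&0\\ *&*}$ on $k^\epsilon\oplus k^{\alpha-\epsilon}$. So $D$ and $Z=\varphi_E(D)$ are irreducible, if non-empty.

\emph{The center.} Each $N\in Z$ is $\sigma_0$-semi-stable, contains $E$, and equals $\R_E(N)$. Conversely, let $M\in\Rep_\alpha(Q)$ be $\sigma_0$-semi-stable with a subrepresentation of dimension $\epsilon$. The morphism $Y\to\Mod_\alpha^{\sigma_0}(Q)$ defined by $\mc N$ is proper, and it is dominant because a general representation lies in $Y^\circ$. So $M$ has the same stable factors as some $N\in Y$. As $M$ is not $\sigma_0$-stable, we have $N\in Z$, and the factors are $E$ and $L=N/E$. By \eqref{eq:R}, $\R_E(M)\cong\R_E(L)\cong N$.
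\end{proof}

\begin{example}\label{Ex:plane}
The quiver $B^1$ of \cite{F} has, after relabelling, arrows $x:1\to2$, $y_1,y_2:2\to3$ and $l:1\to3$. Let $\alpha=(1,1,1)$ and $\sigma=(1,1,-2)$, and let $E$ be the simple representation at the vertex $2$. Then $m=1$, $c=2$ and $\sigma_0=(2,0,-2)$. We have $Y=\mb P^2$ with coordinates $[l:xy_1:xy_2]$, and $Z$ is the point $[1:0:0]$. Near $Z$, the family $\mc N$ is $(x,y_1,y_2,l)=(1,z_1,z_2,1)$, and the rescaled family $\mc M$ is $(t,w_1,w_2,1)$.
\end{example}

\section{The Ample Divisors}\label{S:div}

Let $S_v$ be the simple representation at a vertex $v$. For a family $\mc M$ of dimension $\alpha$, put
$$\Lambda(\mc M)=\bigotimes_v\big(\det\mc M(v)\big)^{-\sigma(S_v)}.$$
Scalar automorphisms of $\mc M$ act trivially on this line bundle, since $\sigma(\alpha)=0$. The class $D_X$ is that of $\Lambda(\mc U)$, where $\mc U$ is the universal family on $X$.

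The class $D_Y$ is defined in the same way from $\sigma_E$ and the family $\mc N'=\Hom(P,\mc N)$ of representations of $Q_E$. It is also the class of $\Lambda(\mc N)$. Indeed, for a vertex $u$ of $Q_E$, let $n_{vu}=\dim(P\otimes S_u)(v)$. Since $P(v)$ is projective over $kQ_E$, we have $\mc N(v)\cong\bigoplus_u\mc N'(u)^{\oplus n_{vu}}$, while $\sigma_E(S_u)=\sum_vn_{vu}\sigma(S_v)$.

\begin{proof}[Proof of Theorem \ref{T:div}]
On $X\setminus D$, the families $\varphi_E^*\mc N$ and $\mc U$ are locally isomorphic, uniquely up to scalars. These local isomorphisms define a nowhere vanishing section of $\Lambda(\mc U)\otimes\varphi_E^*\Lambda(\mc N)^{-1}$ on $X\setminus D$. Near a point of $D$, the family $\mc U$ is isomorphic to the family $\mc M$ of Section \ref{S:blowup}, and $\sm{t&0\\0&1}$ maps $\varphi_E^*\mc N$ to $\mc M$. Its determinant at $v$ is $t^{\epsilon(v)}$. So the section is $t^{-\sigma(\epsilon)}=t^{-m}$ times a local generator, and its divisor is $-mD$.
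\end{proof}

\begin{example}
In Example \ref{Ex:plane}, $\sigma_E=(2,-2)$ and $m=1$. So $|D_X|$ is the system of conics through $Z$, in agreement with \cite[Section 8]{F}.
\end{example}

\end{document}
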